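\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oR}{\overline{R}}
\newcommand{\od}{\overline{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\De}{\nabla_{\!\e}}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Sadowsky functional for clamped ribbons]
{A short derivation of the Sadowsky functional for clamped ribbons}
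\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freddi, Hornung, Mora, and Paroni proved that the Kirchhoff energy of an
inextensible strip, clamped along its short sides, $\Gamma$-converges to the
extended Sadowsky functional in the limit of vanishing width. We give a short and
self-contained proof of their theorem. The recovery sequence is made of planar and
cylindrical pieces, and its boundary values are adjusted by a single application of
Brouwer's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

In 1930 Sadowsky showed that a rectangle can be bent into a M\"obius band without
stretching, by joining pieces of planes and of circular cylinders \cite{Sa1}. He
also proposed a one-dimensional energy for very narrow bands \cite{Sa1,Sa2}. A
rigorous version of this dimension reduction was obtained by Freddi, Hornung, Mora,
and Paroni, first for free ends \cite{FHMP1,FHMP2} and then for clamped ends
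\cite{FHMP}, the case that covers the M\"obius band. The purpose of this paper is to
give a simpler proof of the latter result, using only surfaces of the kind that
Sadowsky started from.

Let $S_\e=(0,\ell)\times(-\e/2,\e/2)$. The bending energy per unit width of an
isometry $u:S_\e\to\R^3$ with second fundamental form $\Pi_u$ is
\begin{equation}\label{Eeps}
E_\e(u)=\frac1\e\int_{S_\e}|\Pi_u|^2\,dx .
\end{equation}
When $\e\to0$, what remains of the ribbon is a curve $y$ together with an orthonormal
frame $R=(d_1|d_2|d_3)$, subject to $y'=d_1$ and $d_1'\cdot d_2=0$. The limit energy is
\begin{equation}\label{E}
E(y,R)=\int_0^\ell\oQ(d_1'\cdot d_3,\,d_2'\cdot d_3)\,dt,
\end{equation}
where
\begin{equation}\label{Q}
\oQ(\mu,\tau)=
\begin{cases}
(\mu^2+\tau^2)^2/\mu^2&\text{if }|\mu|>|\tau|,\\
4\tau^2&\text{if }|\mu|\le|\tau|.
\end{cases}
\end{equation}
The main theorem of \cite{FHMP}, restated below as Theorem~\ref{main}, says that
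$E_\e$ $\Gamma$-converges to $E$ also when the position and the frame are prescribed
at both ends.

The difficult part is the recovery sequence. Its curvatures have to oscillate in
order to reach the energy \eqref{Q}, they have to come from an isometry, and they
have to produce the end values exactly. In \cite{FHMP} this is achieved by five
successive approximations. Each of them is followed by a correction of the end
values, which is provided by a theorem of Hornung on framed curves
\cite[Theorem~3.2]{H1}. Since a correction may destroy what was gained before, the
curvatures must be kept away from zero along the way. The smooth framed curves so
obtained are extended to isometries by local inversion, and a diagonal sequence is
extracted. Savar\'e \cite{Sav} has recently carried this scheme over to anisotropic
and naturally curved ribbons, which we do not consider here. A different, geometric
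approach to the smooth approximation of clamped framed curves is given in \cite{H2}.

We reverse the order of the two operations: the correction is made before the
approximation, so that it has nothing to destroy. The proof has three steps.
\begin{enumerate}[(1)]
\item An explicit operator $T_\e$ turns any pair of curvatures $a=(\mu,\tau)\in L^2$
into a step function that describes cylinders separated by flat gaps. This operator
is continuous and does not increase the energy.
\item We apply $T_\e$ to a six-parameter family of perturbations of $a$. By
Brouwer's theorem, one member of the family is sent to a step function with the
correct end values.
\item The gaps are wide enough for this step function to define an isometry of the
whole strip $S_\e$, whose Kirchhoff energy is exactly equal to the Sadowsky energy of
its centerline.
\end{enumerate}
No smoothing, lower bound on the curvatures, relaxation theorem, or diagonal argument
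is needed. We also prove the liminf inequality directly, so that only textbook
results are used.

Several ingredients have earlier sources. Oscillation between two curvature tensors
of rank one is the mechanism behind \cite[Lemma~3.1]{FHMP1}; see also \cite{PT}. The
ruled surface in step (3) is classical and is used, in another parametrization, in
\cite{FHMP1,FHMP}. The fact that the end values of a framed curve with
$\mu\not\equiv0$ can be controlled by finitely many perturbations is due to Hornung
\cite{H1}; we need only a first order version of it, which we prove in
Lemma~\ref{endpoint}. Finally, the combination of Brouwer's theorem with oscillations
that depend continuously on a parameter is a standard device in the theory of relaxed
controls \cite{Ga,Wa}; see \cite{Su} for a general formulation. What we add is the
operator $T_\e$, which makes this device applicable to ribbons of a given positive
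width.
\bigskip

\noindent{\bf Plan of the paper.}
Section~\ref{setting} contains the statement of the theorem and the proof of the
lower bound. Steps (1) and (2) are carried out in Section~\ref{approx}, and step (3)
in Section~\ref{recovery}.
\bigskip

\noindent{\bf Notation.}
We write $(e_1,e_2,e_3)$ for the standard basis of $\R^3$, $\Id$ for the identity
matrix, and $|\cdot|$ for the Euclidean norm of vectors and matrices. For $w\in\R^3$,
$[w]$ is the skew-symmetric matrix with $[w]v=w\times v$. Thus $R[w]R^T=[Rw]$ for
$R\in SO(3)$.

\section{Setting of the problem and main result}\label{setting}

Let $I=(0,\ell)$. We fix $\oy\in\R^3$ and $\oR=(\od_1|\od_2|\od_3)\in SO(3)$ and, as
in \cite{FHMP}, we assume throughout that
$$
|\oy|<\ell .
$$
A M\"obius band corresponds to $\oy=0$ and $\oR=(e_1|-e_2|-e_3)$. The class $\A_\e$ of
admissible deformations consists of all $u\in W^{2,2}(S_\e;\R^3)$ that satisfy
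$\partial_iu\cdot\partial_ju=\delta_{ij}$ a.e.\ and, in the sense of traces,
\begin{equation}\label{bc}
u(0,0)=0,\quad \nabla u(0,\cdot)=(e_1|e_2),\quad
u(\ell,0)=\oy,\quad \nabla u(\ell,\cdot)=(\od_1|\od_2).
\end{equation}
We set $n_u=\partial_1u\times\partial_2u$ and
$(\Pi_u)_{ij}=n_u\cdot\partial_i\partial_ju$, and we recall why
\begin{equation}\label{gauss}
\partial_i\partial_ju=(\Pi_u)_{ij}\,n_u,\qquad \det\Pi_u=0\qquad\text{a.e.\ in }S_\e.
\end{equation}
The quantity $\partial_i\partial_ju\cdot\partial_ku$ is symmetric in $(i,j)$ and, by
the isometry constraint, antisymmetric in $(j,k)$. It therefore vanishes, which is
the first identity. The second one then follows from
$$
\partial_1^2u\cdot\partial_2^2u-|\partial_1\partial_2u|^2
=\partial_2(\partial_1^2u\cdot\partial_2u)
-\partial_1(\partial_1\partial_2u\cdot\partial_2u),
$$
which holds for smooth maps and hence, in the sense of distributions, for all maps in
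$W^{2,2}$.

\subsection{Change of variables}
Let $S=I\times(-\frac12,\frac12)$, and let $\A_\e^s$ be the set of the maps
$y(x)=u(x_1,\e x_2)$, $x\in S$, with $u\in\A_\e$. For such a map we put
$$
\De y=(\partial_1y\,|\,\e^{-1}\partial_2y),\qquad
\Pi_{y,\e}(x)=\Pi_u(x_1,\e x_2),\qquad
J_\e(y)=\int_S|\Pi_{y,\e}|^2\,dx .
$$
Then $\De y(x)=\nabla u(x_1,\e x_2)$ and $J_\e(y)=E_\e(u)$. Functions on $I$ are
regarded as functions on $S$ that do not depend on $x_2$.

\subsection{Statement of the main result}
The domain of the functional \eqref{E} is
\begin{align*}
\A_0=\big\{&(y,R)\in W^{2,2}(I;\R^3)\times W^{1,2}(I;SO(3)):\ R=(d_1|d_2|d_3),\ y'=d_1,\\
&\ d_1'\cdot d_2=0,\ y(0)=0,\ R(0)=\Id,\ y(\ell)=\oy,\ R(\ell)=\oR\,\big\}.
\end{align*}
(In \cite{FHMP} the frame is represented by $r=R^T$.)

\begin{theorem}[Freddi, Hornung, Mora, Paroni \cite{FHMP}]\label{main}
For every $(y,R)\in\A_0$ the following statements hold.
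\begin{enumerate}[\rm(i)]
\item {\rm(liminf inequality)} If $y_\e\in\A_\e^s$ and, as $\e\to0$,
\begin{equation}\label{conv}
y_\e\weak y\ \text{ in }W^{2,2}(S;\R^3),\qquad
\De y_\e\weak(d_1|d_2)\ \text{ in }W^{1,2}(S;\R^{3\times2}),
\end{equation}
then $\liminf_{\e\to0}J_\e(y_\e)\ge E(y,R)$.
\item {\rm(recovery sequence)} There are $y_\e\in\A_\e^s$, defined for all small
$\e>0$, that satisfy \eqref{conv} and $\limsup_{\e\to0}J_\e(y_\e)\le E(y,R)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Smallness of $\e$ is a standing assumption in \cite{FHMP}, and it is necessary in
(ii). Indeed, for the M\"obius data every $u\in\A_\e$ satisfies
$2|x_2|=|u(\ell,x_2)-u(0,x_2)|\le\ell$, so that $\A_\e$ is empty when $\e>\ell$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}\,--\,(i)]
The function $\rho\mapsto\rho+\tau^2/\rho$ decreases for $0<\rho<|\tau|$ and increases
for $\rho>|\tau|$. Hence
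\begin{equation}\label{Qinf}
\oQ(\mu,\tau)=\inf_{\rho>|\mu|}\Big(\rho+\frac{\tau^2}{\rho}\Big)^2 .
\end{equation}
The expression being minimized is a convex function of $(\mu,\tau,\rho)$ on the convex
set $\{\rho>|\mu|\}$, so $\oQ$ is convex. Moreover, every symmetric $2\times2$ matrix
$M$ with $\det M=0$ and first row $(\mu,\tau)$ satisfies
\begin{equation}\label{lower}
|M|^2\ge\oQ(\mu,\tau).
\end{equation}
In fact, either $\mu=\tau=0$, or $\mu\neq0$ and
$|M|^2=(\tr M)^2=(|\mu|+\tau^2/|\mu|)^2$.

By \eqref{conv} and Rellich's theorem, the unit vectors
$n_\e=\partial_1y_\e\times\e^{-1}\partial_2y_\e$ converge to $d_3$ in measure, while
$\partial_1\De y_\e\weak(d_1'|d_2')$ in $L^2$. Thus the first row
$n_\e^T\partial_1\De y_\e$ of $\Pi_{y_\e,\e}$ converges weakly in $L^2(S;\R^2)$ to
$(d_1'\cdot d_3,\,d_2'\cdot d_3)$. We conclude by \eqref{gauss}, \eqref{lower}, and
the weak lower semicontinuity of convex integrals.
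\end{proof}

\section{Piecewise cylindrical approximation of infinitesimal ribbons}\label{approx}

Let $X=L^2(I;\R^2)$, with norm $\|\cdot\|$. For $a=(\mu,\tau)\in X$ we denote by
$(y_a,R_a)$ the solution of the linear Cauchy problem
\begin{equation}\label{ode}
y'=Re_1,\qquad R'=R\,[\tau e_1-\mu e_2],\qquad y(0)=0,\quad R(0)=\Id .
\end{equation}
The matrix $R_a$ takes values in $SO(3)$, and its columns satisfy
\begin{equation}\label{frame}
d_1'=\mu d_3,\qquad d_2'=\tau d_3,\qquad d_3'=-\mu d_1-\tau d_2 .
\end{equation}
We call $a$ \emph{admissible} if $y_a(\ell)=\oy$ and $R_a(\ell)=\oR$. The elements of
$\A_0$ are precisely the pairs $(y_a,R_a)$ with $a$ admissible, and their energy is
$$
E(y_a,R_a)=\F(a),\qquad\text{where }\ \F(a):=\int_0^\ell\oQ(a)\,dt .
$$
Since $\oQ$ is continuous and $0\le\oQ(\mu,\tau)\le4(\mu^2+\tau^2)$, the functional
$\F$ is strongly continuous on $X$. We shall also use that
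\begin{equation}\label{weakcont}
a_j\weak a\ \text{ in }X\quad\Longrightarrow\quad
(y_{a_j},R_{a_j})\to(y_a,R_a)\ \text{ uniformly on }[0,\ell].
\end{equation}
Indeed, these solutions are bounded in $W^{1,2}$, hence precompact for uniform
convergence, and every limit point solves the integral form of \eqref{ode}, whose
solution is unique.

\begin{definition}\label{cyl}
A function $b\in X$ is \emph{$\e$-cylindrical} if there are finitely many closed
intervals $I_k\subset[\e,\ell-\e]$, at distance at least $2\e$ from one another, and
constants $\mu_k\in\R$, $\eta_k\in[-1,1]$, such that $b=\mu_k(1,\eta_k)$ on $I_k$ and
$b=0$ outside $\bigcup_kI_k$.
\end{definition}

This section is devoted to the following result.

\begin{proposition}\label{prop}
Let $a\in X$ be admissible. For all small $\e>0$ there is an admissible and
$\e$-cylindrical $b_\e\in X$ such that, as $\e\to0$,
$$
b_\e\weak a\ \text{ in }X\qquad\text{and}\qquad\limsup_{\e\to0}\F(b_\e)\le\F(a).
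$$
\end{proposition}

The first lemma provides the approximation and pays no attention to the end values.

\begin{lemma}\label{operator}
There are continuous maps $T_\e:X\to X$, $\e>0$, such that
\begin{enumerate}[\rm(i)]
\item $T_\e a$ is $\e$-cylindrical and $\F(T_\e a)\le\F(a)$ for every $a\in X$;
\item if $\e_j\to0$ and $a_j\to a$ in $X$, then $T_{\e_j}a_j\weak a$ in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We divide $I$ into $\lceil\e^{-1/2}\rceil$ intervals of equal length $h$, which we call
cells. Note that $h\to0$ and $\e/h\to0$ as $\e\to0$. Let $a_C=(\mu,\tau)\in\R^2$ be the
mean of $a$ over a cell $C$. If $a_C=0$, we set $T_\e a=0$ on $C$. Otherwise we cut $C$
into a left interval $C^+$ and a right interval $C^-$ of lengths
$$
|C^\pm|=\frac h2\Big(1\pm\frac\mu\rho\Big),\qquad\text{where }\ \rho=\max\{|\mu|,|\tau|\},
$$
and for $t\in C^\pm$ we define
$$
T_\e a(t)=
\begin{cases}
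(\pm\rho,\tau)&\text{if }\dist(t,\partial C^\pm)\ge\e,\\
0&\text{otherwise.}
\end{cases}
$$
In either case
\begin{equation}\label{bound}
|T_\e a|\le\sqrt2\,|a_C|\ \text{ on }C,\qquad\text{hence}\qquad\|T_\e a\|\le\sqrt2\,\|a\| .
\end{equation}
The restriction $T_\e a|_C\in L^2(C;\R^2)$ is a function of $a_C$ alone. This function
is continuous at $a_C\neq0$, because $\rho$, $\tau$, and $|C^\pm|$ are, and it is
continuous at $a_C=0$ by \eqref{bound}. So $T_\e$ is continuous.

Since $|\tau|\le\rho$, the function $T_\e a$ is $\e$-cylindrical. By \eqref{Q} we have
$\oQ(\pm\rho,\tau)=\oQ(\mu,\tau)$, and Jensen's inequality gives
$$
\int_C\oQ(T_\e a)\,dt\le h\,\oQ(a_C)\le\int_C\oQ(a)\,dt .
$$
This proves (i).

The lengths of $C^\pm$ were chosen so that
$|C^+|(\rho,\tau)+|C^-|(-\rho,\tau)=h\,a_C$. The values $(\pm\rho,\tau)$ were replaced
by zero on a subset of $C$ of measure at most $4\e$, so
$$
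\Big|\int_C(T_\e a-a)\,dt\Big|\le4\sqrt2\,\e\,|a_C|\le\frac{6\e}h\int_C|a|\,dt .
$$
Given $s\in I$, we sum over the cells contained in $(0,s)$, and use \eqref{bound} and
the Cauchy--Schwarz inequality on the remaining interval. We obtain
$$
\Big|\int_0^s(T_\e a-a)\,dt\Big|\le\Big(6\sqrt\ell\,\frac\e h+3\sqrt h\Big)\|a\| .
$$
In the situation of (ii), the sequence $T_{\e_j}a_j-a_j$ is therefore bounded in $X$
and its primitives tend to zero. Hence it converges weakly to zero.
\end{proof}

The second lemma writes the end conditions as six equations, whose linearization has
full rank.

\begin{lemma}\label{endpoint}
Let $a\in X$ be admissible. There are a sequentially weakly continuous map
$G:X\to\R^6$ and a linear map $K:\R^6\to X$ such that
\begin{enumerate}[\rm(i)]
\item if $G(b)=0$ and $|R_b(\ell)-\oR|<2$, then $b$ is admissible;
\item $G(a+K\xi)=\xi+O(|\xi|^2)$ as $\xi\to0$.
\end{enumerate}
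\end{lemma}

\begin{proof}
We write $a=(\mu,\tau)$, $y=y_a$, and $R=R_a=(d_1|d_2|d_3)$. For $b\in X$ we compare
the two framed curves by means of
$$
P=R_bR^T,\qquad z=y_b-Py,
$$
and we define $G(b)=(w,z(\ell))$, where $[w]$ is the skew-symmetric part of $P(\ell)$.
The continuity of $G$ follows from \eqref{weakcont}. Under the assumptions of (i),
$P(\ell)$ is a symmetric rotation with $|P(\ell)-\Id|<2$. It cannot have the eigenvalue
$-1$, so $P(\ell)=\Id$. Together with $z(\ell)=0$, this means that $b$ is admissible.

Let now $b=a+c$ with $c=(c_1,c_2)$, and put $\omega=c_2d_1-c_1d_2$. From \eqref{ode} we
get
$$
P'=R_b\,[c_2e_1-c_1e_2]\,R^T=P\,[\omega],\qquad z'=-P'y=P\,(y\times\omega),
$$
with $P(0)=\Id$ and $z(0)=0$. In particular $P=\Id+O(\|c\|)$ uniformly on $I$.
Inserting this into the right-hand sides and integrating, we find
$$
G(a+c)=Lc+O(\|c\|^2),\qquad\text{where }\ Lc:=\int_0^\ell(\omega,\,y\times\omega)\,dt .
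$$
It remains to show that $L:X\to\R^6$ is onto, for then any linear right inverse $K$ of
$L$ satisfies (ii).

Let $(m,f)\in\R^3\times\R^3$ be orthogonal to the range of $L$, and set
$v=m+f\times y\in W^{2,2}(I;\R^3)$. Then $\int_0^\ell v\cdot\omega\,dt=0$ for all
$c\in X$, that is,
$$
v\cdot d_1=v\cdot d_2=0\quad\text{ in }I .
$$
As $v'=f\times d_1$ is orthogonal to $d_1$, differentiating $v\cdot d_1=0$ gives
$\mu\,v\cdot d_3=0$ a.e. Therefore $v=0$ a.e.\ on $Z=\{\mu\neq0\}$. The set $Z$ has
positive measure, since otherwise $d_1\equiv e_1$ and $|\oy|=\ell$. The derivative of an
absolutely continuous function vanishes a.e.\ on the zero set of the function. Applying
this fact to $v$ and then to $v'$, we obtain
$$
f\times d_1=0,\qquad\mu\,f\times d_3=0\qquad\text{a.e.\ on }Z .
$$
Hence $f=0$, and then $m=0$ because $v$ has a zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
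Let $G$ and $K$ be as in Lemma~\ref{endpoint} and set $a_\xi=a+K\xi$. We fix a closed
ball $B\subset\R^6$ of positive radius, centered at the origin, on which
$|\xi-G(a_\xi)|\le|\xi|/2$. Then
$$
\delta_\e:=\max_{\xi\in B}\big|G(T_\e a_\xi)-G(a_\xi)\big|\to0\qquad\text{as }\e\to0 .
$$
Indeed, $B$ is compact and, if $\e_j\to0$ and $\xi_j\to\xi$, then both
$G(T_{\e_j}a_{\xi_j})$ and $G(a_{\xi_j})$ tend to $G(a_\xi)$, by
Lemma~\ref{operator}\,--\,(ii) and the weak continuity of $G$.

For small $\e$ the ball $\{|\xi|\le2\delta_\e\}$ is contained in $B$, and on this ball
$$
\big|\xi-G(T_\e a_\xi)\big|\le\tfrac12|\xi|+\delta_\e\le2\delta_\e .
$$
By Brouwer's theorem the continuous map $\xi\mapsto\xi-G(T_\e a_\xi)$ has a fixed point
$\xi_\e$ with $|\xi_\e|\le2\delta_\e$. The function $b_\e:=T_\e a_{\xi_\e}$ is
$\e$-cylindrical and satisfies $G(b_\e)=0$. Since $a_{\xi_\e}\to a$ in $X$,
Lemma~\ref{operator} yields
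$$
b_\e\weak a,\qquad\F(b_\e)\le\F(a_{\xi_\e})\to\F(a).
$$
Finally, $R_{b_\e}(\ell)\to\oR$ by \eqref{weakcont}, so $b_\e$ is admissible for small
$\e$ by Lemma~\ref{endpoint}\,--\,(i).
\end{proof}

\section{The recovery sequence}\label{recovery}

We first show that an $\e$-cylindrical function is realized, at no extra cost, by a
ribbon of width $\e$.

\begin{lemma}\label{ribbon}
Let $b\in X$ be admissible and $\e$-cylindrical, and let $R_b=(d_1|d_2|d_3)$. Then there
are $u\in\A_\e$ and $\theta:S_\e\to I$ such that $E_\e(u)=\F(b)$ and
\begin{equation}\label{grad}
\nabla u(x)=(d_1|d_2)(\theta(x)),\qquad|\theta(x)-x_1|\le\e/2\qquad\text{for }x\in S_\e.
\end{equation}
\end{lemma}

\begin{proof}
We write $b=(\mu,\tau)$. With the notation of Definition~\ref{cyl}, let
$$
\eta(t)=\sum_k\eta_k\max\Big\{0,\,1-\frac{\dist(t,I_k)}\e\Big\}.
$$
At each point at most one term is different from zero. Thus $\eta$ is continuous and
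piecewise affine, $\eta=\eta_k$ on $I_k$, and
$$
\tau=\eta\mu,\qquad|\eta|\le1,\qquad|\eta'|\le1/\e,\qquad\eta(0)=\eta(\ell)=0 .
$$
For $|s|\le\e/2$ the function $t\mapsto t-s\eta(t)$ fixes $0$ and $\ell$, and its slope
lies in $[\frac12,\frac32]$. Therefore
$$
\Phi(t,s)=(t-s\eta(t),\,s)
$$
is a bi-Lipschitz map of $\overline{S_\e}$ onto itself, equal to the identity on the two
short sides. Let $\theta$ be the first component of $\Phi^{-1}$. Then
$|\theta(x)-x_1|=|x_2\,\eta(\theta(x))|\le\e/2$. We define a Lipschitz map $u$ by
$$
u(\Phi(t,s))=y_b(t)+s\big(d_2(t)-\eta(t)d_1(t)\big).
$$
By \eqref{frame} we have $d_2'-\eta d_1'=(\tau-\eta\mu)d_3=0$, and so
$$
\nabla(u\circ\Phi)=\big((1-s\eta')d_1\,\big|\,d_2-\eta d_1\big)=(d_1|d_2)\,\nabla\Phi
\qquad\text{a.e.}
$$
This proves \eqref{grad}. In particular $u$ is an isometry, and $\nabla u$ is Lipschitz
because $b$ is bounded. Since $\Phi$ fixes the short sides and $b$ is admissible, $u$
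satisfies \eqref{bc}. Hence $u\in\A_\e$.

Differentiating \eqref{grad} and using \eqref{frame}, we get
$\Pi_u=b(\theta)\otimes\nabla\theta$. This vanishes outside the disjoint parallelograms
$\{\theta\in I_k\}$. The $k$-th parallelogram has area $\e|I_k|$, and on it
$\theta(x)=x_1+\eta_kx_2$, so that $\Pi_u=\mu_k(1,\eta_k)\otimes(1,\eta_k)$.
Consequently
$$
E_\e(u)=\sum_k|I_k|\,\mu_k^2(1+\eta_k^2)^2=\F(b),
$$
where the last equality follows from \eqref{Q} and $|\eta_k|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,--\,(ii)]
We have $(y,R)=(y_a,R_a)$, where $a=(d_1'\cdot d_3,\,d_2'\cdot d_3)$ is admissible. Let
$b_\e$ be given by Proposition~\ref{prop}, let $u_\e\in\A_\e$ be obtained from $b_\e$ by
Lemma~\ref{ribbon}, and set $y_\e(x)=u_\e(x_1,\e x_2)$. Then $y_\e\in\A_\e^s$ and
$$
\limsup_{\e\to0}J_\e(y_\e)=\limsup_{\e\to0}\F(b_\e)\le\F(a)=E(y,R).
$$
By \eqref{weakcont} the frames $R_{b_\e}$ converge uniformly to the uniformly continuous
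frame $R$, so \eqref{grad} gives $\De y_\e\to(d_1|d_2)$ uniformly on $S$. It follows that
$\nabla y_\e\to(y'|\,0)$ uniformly and, as $y_\e(0,0)=0$, that $y_\e\to y$ uniformly. For
$\e\le1$, \eqref{gauss} implies
$$
\int_S|\nabla^2y_\e|^2\,dx\le\int_S|\nabla\De y_\e|^2\,dx\le J_\e(y_\e).
$$
The right-hand side stays bounded as $\e\to0$, and \eqref{conv} follows.
\end{proof}

\begin{remark}
The second fundamental form of $u_\e$ is constant on each of $O(\e^{-1/2})$
parallelograms and vanishes elsewhere. Thus the ribbon is made of finitely many pieces
of circular cylinders and planes, like the band in \cite{Sa1}, and
Theorem~\ref{main} remains true if $J_\e$ is restricted to such ribbons.
\end{remark}

\end{document}
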